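\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\title{\textbf{Splitting theorems for almost $3$-contact metric manifolds with a quasi-Sasakian structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ric}{\operatorname{Ric}}
\begin{document}

\maketitle

\begin{abstract}
A $3$-quasi-Sasakian structure is defined by six conditions: three almost contact structures are normal and three fundamental $2$-forms are closed. We extend the known splitting theorem to manifolds satisfying any four of them. Two normal structures and two closed forms imply all six conditions, and this is optimal. A hyper-normal manifold with one closed form is either $3$-quasi-Sasakian or locally a bundle with an instanton connection over a hyper-K\"ahler manifold. For one normal structure and three closed forms we prove a splitting theorem, and we classify the compact manifolds up to local isomorphism.
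\end{abstract}

\section{Introduction}

The quasi-Sasakian structures of D. E. Blair \cite{blair} are the normal almost contact metric structures with closed fundamental $2$-form. When three of them form an almost contact $3$-structure in the sense of Y. Y. Kuo \cite{kuo}, the geometry becomes very rigid. B. Cappelletti Montano, A. De Nicola and G. Dileo \cite{cdd1} showed that the Reeb vector fields of such a \emph{$3$-quasi-Sasakian manifold} span a foliation with $[\xi_\alpha,\xi_\beta]=c\xi_\gamma$. They attached a rank to the manifold and obtained a splitting theorem under some additional hypotheses.

The same authors removed those hypotheses in \cite{cdd2}: every $3$-quasi-Sasakian manifold is either $3$-cosymplectic or, up to a homothety, locally the Riemannian product of a $3$-Sasakian and a hyper-K\"ahler manifold. The product need not be global \cite{cdy}. Recently G. Bande and B. Cappelletti-Montano \cite{bande} obtained related splittings for triples of contact-symplectic pairs.

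The theorem of \cite{cdd2} assumes all six conditions in the definition, namely the normality of the three structures and the closedness of the three fundamental forms $\Phi_\alpha$. Some redundancies are known. K. Yano, S. Ishihara and M. Konishi \cite{yik} proved that if two structures are normal, so is the third. T. Kashiwada \cite{kashiwada}, using a lemma of N. Hitchin \cite{hitchin}, and later I. Agricola and G. Dileo \cite{ad} deduced normality from explicit formulas imposed on the three forms $d\eta_\alpha$. Here nothing is imposed on $d\eta_\alpha$, and we ask what follows from \emph{any four} of the six conditions. By \cite{yik} there are two cases.

In the first case the manifold is hyper-normal and only $\Phi_1$ is closed. We prove that the Reeb vector fields are still Killing and satisfy $[\xi_\alpha,\xi_\beta]=c\xi_\gamma$. If $c\neq0$ the manifold is $3$-quasi-Sasakian. If $c=0$ it is locally the product of $\mathbb R^2$ and a line bundle with an instanton connection over a hyper-K\"ahler manifold (Theorem \ref{hn}). The ranks $4k+1$, $k>0$, which were allowed in \cite{cdd1} and excluded in \cite{cdd2}, all occur here for $\eta_1$. As a consequence, two normal structures and two closed forms suffice for the splitting theorem of \cite{cdd2}, and a subset of the six conditions implies all of them only if it contains two of each kind (Corollary \ref{optimal}).

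In the second case the three forms are closed and only the first structure is normal. Structures with closed fundamental forms are called $Sp(n)$-hypo in \cite{hypo}, and they are induced on every oriented hypersurface of a hyper-K\"ahler manifold. We prove that the manifold is locally the product of a hyper-K\"ahler manifold and a factor which either has dimension $3$ or has $\eta_2,\eta_3$ as contact forms (Theorem \ref{split}). When the manifold is compact we determine the local models (Theorem \ref{compact}). Besides the products with a $3$-dimensional factor, they are the products of a Sasakian and a K\"ahler manifold lying in a hyper-K\"ahler manifold, and the products of a hyper-K\"ahler manifold with the unit sphere bundle of a complex space form. Theorems \ref{hn} and \ref{compact} together describe, up to local isomorphism, all compact manifolds satisfying four of the six conditions.

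For the second case we adapt to an abstract setting the study of hypersurfaces with isometric Reeb flow by J. Berndt and Y. J. Suh \cite{bs}. In the compact case we use the formula of K. Sekigawa \cite{sekigawa}, in the form given by V. Apostolov, T. Dr\u{a}ghici and A. Moroianu \cite{adm}.

\section{Preliminaries}

An \emph{almost contact metric structure} $(\phi,\xi,\eta,g)$ on $M$ satisfies $\phi^2=-I+\eta\otimes\xi$, $\eta(\xi)=1$ and $g(\phi\,\cdot,\phi\,\cdot)=g-\eta\otimes\eta$. Its fundamental form is $\Phi=g(\cdot,\phi\,\cdot)$. On $M\times\mathbb R$, with the product metric and $\nu=\partial/\partial t$, put
\[
JX=\phi X+\eta(X)\nu,\qquad J\nu=-\xi .
\]
The structure is \emph{normal} if $J$ is integrable, and then $\cL_\xi\phi=0$ and $\cL_\xi\eta=0$. It is \emph{quasi-Sasakian} if moreover $d\Phi=0$. In that case $\xi$ is Killing and its orbits form a transversally K\"ahler foliation. A normal structure with $d\eta=2a\Phi$, for a constant $a\ne0$, is called \emph{$a$-Sasakian}, and \emph{Sasakian} if $a=1$.

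\begin{lemma}[\cite{kanemaki}]\label{kan}
An almost contact metric structure is quasi-Sasakian if and only if there is a symmetric tensor field $A$, commuting with $\phi$, such that
\begin{equation}\label{kaneq}
(\nabla_X\phi)Y=g(AX,Y)\xi-\eta(Y)AX .
\end{equation}
\end{lemma}

Equation \eqref{kaneq} gives $\nabla\xi=-\phi A$. It is not affected by adding a multiple of $\eta\otimes\xi$ to $A$.

An \emph{almost $3$-contact metric manifold} $M^{4n+3}$ carries three structures $(\phi_\alpha,\xi_\alpha,\eta_\alpha,g)$ such that $J_\alpha J_\beta=J_\gamma=-J_\beta J_\alpha$. In formulas containing all three indices, $(\alpha,\beta,\gamma)$ is an even permutation of $(1,2,3)$. We write $\cV=\langle\xi_1,\xi_2,\xi_3\rangle$ and $\cH=\cV^\perp$, and we denote by $\cL_\alpha$ the Lie derivative along $\xi_\alpha$. If $\omega_\alpha$ is the horizontal part of $\Phi_\alpha$, then
\begin{equation}\label{contr}
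\Phi_\alpha=\omega_\alpha-\eta_\beta\wedge\eta_\gamma,\qquad i_{\xi_\alpha}\Phi_\beta=-i_{\xi_\beta}\Phi_\alpha=\eta_\gamma .
\end{equation}
The manifold is \emph{hyper-normal} if the three structures are normal. By \cite{yik}, it is enough that two of them are. The product of $M$ with a hyper-K\"ahler manifold is again an almost $3$-contact metric manifold, and it satisfies the same normality and closedness conditions as $M$.

\begin{theorem}[\cite{cdd2}]\label{known}
A $3$-quasi-Sasakian manifold with $[\xi_\alpha,\xi_\beta]=2\lambda\xi_\gamma$, $\lambda\neq0$, is locally the Riemannian product of a manifold whose three structures are $\lambda$-Sasakian and a hyper-K\"ahler manifold.
\end{theorem}

We call a symmetric endomorphism \emph{quaternionic} if it commutes with $J_1,J_2,J_3$. The \emph{quaternionic part} of a symmetric endomorphism $C$ is $\frac14\sum u^{-1}Cu$, where $u$ runs over $I,J_1,J_2,J_3$. We have
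\[
\Lambda^2\cH^*=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2\oplus\Lambda_3 ,
\]
where $\Lambda_0$ consists of the forms invariant under all the $\phi_\alpha$, and $\Lambda_\alpha$ of the forms $g(\cdot,\phi_\alpha S\,\cdot)$ with $S$ quaternionic.

Manifolds are smooth, connected and without boundary. Our conventions are $u\wedge v=u\otimes v-v\otimes u$, $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$.

\section{Hyper-normal manifolds with one closed fundamental form}

In this section $M$ is hyper-normal. Then $M\times\mathbb R$ has a torsion-free connection $\hat\nabla$ preserving the $J_\alpha$ \cite{obata}. We put $T=\hat\nabla\nu$.

\begin{lemma}\label{obata}
The tensor $T$ commutes with each $J_\alpha$, and
\begin{gather}
\cL_\alpha J_\beta=-\cL_\beta J_\alpha=2J_\gamma T,\qquad [\xi_\alpha,\xi_\beta]=-2J_\gamma T\nu,\label{lie}\\
i_{\xi_\alpha}d\eta_\alpha=0,\qquad i_{\xi_\beta}d\eta_\alpha=-2\eta_\gamma\circ T,\qquad i_{\xi_\gamma}d\eta_\alpha=2\eta_\beta\circ T.\label{mixed}
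\end{gather}
The horizontal part of $d\eta_\alpha$ is $\sigma_\alpha=2g(\cdot,\phi_\alpha S\,\cdot)+G_\alpha$, where $G_\alpha\in\Lambda_0$ and $S$ is a quaternionic endomorphism of $\cH$ independent of $\alpha$.
\end{lemma}
\begin{proof}
For any vector field $Z$ one has $\cL_ZJ_\alpha=[J_\alpha,\hat\nabla Z]$. Since $\cL_\nu J_\alpha=0$, the tensor $T$ commutes with $J_\alpha$. Moreover $\hat\nabla\xi_\alpha=-J_\alpha T$, which gives \eqref{lie}.

The form $h=\hat\nabla dt$ is symmetric and $h(\nu,\cdot)=-dt\circ T$. From $\eta_\alpha=dt\circ J_\alpha$ we get
\[
d\eta_\alpha(X,Y)=h(X,J_\alpha Y)-h(Y,J_\alpha X).
\]
Thus $i_\nu d\eta_\alpha=0$ means that $h(\xi_\alpha,\cdot)=\eta_\alpha\circ T$, and \eqref{mixed} follows by substitution. Finally, $\sigma_\alpha=2h_\alpha(\cdot,\phi_\alpha\cdot)$, where $h_\alpha$ is the $\phi_\alpha$-invariant part of $h|_{\cH}$. So we can take for $S$ the quaternionic part of $h|_{\cH}$.
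\end{proof}

\begin{lemma}\label{hor}
If $d\Phi_1$ vanishes on $\cH$, so do $d\Phi_2$ and $d\Phi_3$.
\end{lemma}
\begin{proof}
The symmetric form $b_X=\hat\nabla_Xg$ is invariant under each $J_\alpha$, and $d\Phi_\alpha(X,Y,Z)$ is the cyclic sum of $b_X(Y,J_\alpha Z)$. Let $u,v,w\in\cH\otimes\mathbb C$ be of type $(1,0)$ for $J_1$. The expression $b_u(v,J_2w)$ is skew in $v,w$. The equation $d\Phi_1(u,v,J_2w)=0$ says that it is symmetric in $u,v$. Hence it vanishes. By $J_1$-invariance and conjugation, $b$ vanishes on $\cH$.
\end{proof}

\begin{theorem}\label{foliation}
Let $M$ be hyper-normal with $d\Phi_1=0$. Then the Reeb vector fields are Killing and $[\xi_\alpha,\xi_\beta]=2\lambda\xi_\gamma$ for a constant $\lambda$, so that $\cV$ defines a totally geodesic Riemannian foliation. The tensor $T$ equals $\lambda I$ on $\cV$, preserves $\cH$ and is symmetric. There is a form $G\in\Lambda_0$ such that
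\begin{equation}\label{deta}
d\eta_\alpha=2g(\cdot,\phi_\alpha T\,\cdot)+\delta_{\alpha1}G,\qquad T^2=\lambda T,\qquad \lambda G=0 .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{contr} and the Cartan formula,
\begin{equation}\label{cartan}
\cL_1\Phi_1=0,\qquad \cL_2\Phi_1=-d\eta_3,\qquad \cL_3\Phi_1=d\eta_2 .
\end{equation}
Therefore
\[
i_{[\xi_2,\xi_3]}\Phi_1=\cL_2(i_{\xi_3}\Phi_1)-i_{\xi_3}\cL_2\Phi_1=\cL_2\eta_2+i_{\xi_3}d\eta_3=0 .
\]
So $[\xi_2,\xi_3]=2\lambda\xi_1$ for a function $\lambda$. By \eqref{lie}, $T\nu=\lambda\nu$ and $[\xi_\alpha,\xi_\beta]=2\lambda\xi_\gamma$.

As $\xi_1$ is Killing, $\cL_1\eta_2=2\lambda\eta_3$. Comparing with \eqref{mixed} we find $\eta_3\circ T=\lambda\eta_3$. Composing with the $J_\alpha$, we see that the same holds for $dt$, $\eta_1$ and $\eta_2$. Hence $T$ preserves $\cH$ and
\[
d\eta_\alpha=\sigma_\alpha-2\lambda\,\eta_\beta\wedge\eta_\gamma .
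\]
In particular the Reeb flows preserve $\cH$ and $\cV$. Contracting $d^2\eta_\alpha=0$ with $\xi_\beta$ and $\xi_\gamma$ shows that $d\lambda\in\langle\eta_\beta,\eta_\gamma\rangle$. This holds for every $\alpha$, so $\lambda$ is constant.

We now work on $\cH$. The tensor $\cL_1\phi_2=2\phi_3T$ is skew because $\xi_1$ is Killing, so $T$ is symmetric. Then all the $\cL_\alpha\phi_\beta$ are skew. Differentiating the skew-symmetry of $\phi_\beta$, we see that $k_\alpha=\cL_\alpha g$ is invariant under every $\phi_\beta$. Equations \eqref{cartan} become
\[
-\sigma_3=k_2(\cdot,\phi_1\cdot)-2g(\cdot,\phi_3T\,\cdot),\qquad
\sigma_2=k_3(\cdot,\phi_1\cdot)+2g(\cdot,\phi_2T\,\cdot).
\]
Their components in $\Lambda_0,\dots,\Lambda_3$ give $k_2=k_3=0$, $S=T$ and $G_2=G_3=0$. Thus the three Reeb fields are Killing, and the first formula in \eqref{deta} holds with $G=G_1$.

Finally, $\cL_3d\eta_2=d(i_{\xi_3}d\eta_2)=-2\lambda\,d\eta_1$. On $\cH$ this reads
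\[
-4g(\cdot,\phi_1T^2\cdot)+2g(\cdot,\phi_2(\cL_3T)\,\cdot)=-4\lambda g(\cdot,\phi_1T\,\cdot)-2\lambda G .
\]
The tensor $\cL_3T$ is quaternionic, since $\xi_3$ is Killing and each $\cL_3\phi_\alpha$ commutes with $T$. The components in $\Lambda_1$ and $\Lambda_0$ give $T^2=\lambda T$ and $\lambda G=0$.
\end{proof}

The next example is an instance of the known lifting of hypercomplex structures by instanton connections (cf. \cite{joyce}).

\begin{example}\label{twist}
\emph{Let $K$ be a hyper-K\"ahler manifold, and let $\vartheta$ be a $1$-form on $K$ such that $G=d\vartheta$ is of type $(1,1)$ for the three complex structures. On $K\times\mathbb R^3$ put}
\[
\xi_\alpha=\partial/\partial t_\alpha,\qquad \eta_1=dt_1+\vartheta,\qquad \eta_2=dt_2,\qquad \eta_3=dt_3,
\]
\emph{and lift the structure of $K$ to $\cH=\bigcap\ker\eta_\alpha$. The $(1,0)$-forms of $J_\alpha$ are generated by those of $K$ and by constant combinations of $dt,\eta_1,\eta_2,\eta_3$. Their differentials have no $(0,2)$-part, so the structure is hyper-normal. By \eqref{contr},}
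\[
d\Phi_1=0,\qquad d\Phi_2=\eta_3\wedge G,\qquad d\Phi_3=-\eta_2\wedge G .
\]
\emph{For compact examples take $K=\mathbb H^n/\mathbb Z^{4n}$, with the complex structures given by left multiplication. Let $G$ be the form given by right multiplication by $i$ on the first $k$ coordinates, $1\le k\le n$. The construction applies to the product of a $2$-torus and a circle bundle with curvature $G$. Here $\eta_1$ has rank $4k+1$, while $\eta_2$ and $\eta_3$ are closed.}
\end{example}

\begin{theorem}\label{hn}
Let $M$ be hyper-normal with $d\Phi_1=0$, and let $[\xi_\alpha,\xi_\beta]=2\lambda\xi_\gamma$.
\begin{description}
\item[(i)] If $\lambda\neq0$, then $M$ is $3$-quasi-Sasakian, and hence splits as in Theorem \ref{known}.
\item[(ii)] If $\lambda=0$, then $M$ is locally isomorphic to a manifold of Example \ref{twist}. If $\Phi_2$ or $\Phi_3$ is closed, then $M$ is $3$-cosymplectic.
\end{description}
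\end{theorem}
\begin{proof}
If $\lambda\ne0$, then $G=0$. By \eqref{lie} and \eqref{deta} we have $\cL_\alpha\Phi_\alpha=0$ and $\cL_\alpha\Phi_\beta=-\cL_\beta\Phi_\alpha=d\eta_\gamma$. By \eqref{contr} and the Cartan formula, each $d\Phi_\alpha$ is then horizontal. It vanishes by Lemma \ref{hor}.

If $\lambda=0$, then $T=0$, since $T$ is symmetric and $T^2=0$. So the commuting Reeb fields preserve the whole structure, $d\eta_2=d\eta_3=0$ and $d\eta_1=G$. The forms $\omega_\alpha$ are basic, and they are closed by Lemma \ref{hor}. By Hitchin's lemma \cite{hitchin}, an almost hyper-Hermitian structure with closed fundamental forms is hyper-K\"ahler. Hence the local leaf spaces of $\cV$ are hyper-K\"ahler. Choosing coordinates $t_\alpha$ with $\xi_\alpha=\partial/\partial t_\alpha$, $\eta_2=dt_2$ and $\eta_3=dt_3$, we obtain Example \ref{twist}. The last assertion follows from the formulas for $d\Phi_2$ and $d\Phi_3$.
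\end{proof}

In case (ii) the forms $\eta_2,\eta_3$ are parallel. So a compact hyper-normal manifold with one closed fundamental form and $b_1\le1$ is $3$-quasi-Sasakian.

\section{The shape operator of a structure with closed fundamental forms}

We now turn to manifolds on which only the first structure is normal. Let $E=TM\oplus\mathbb R\nu$, with the metric $g$ and the endomorphisms $J_\alpha$. Types are taken with respect to $J_1$. The form $\Omega=g(\cdot,J_2\cdot)+ig(\cdot,J_3\cdot)$ is of type $(2,0)$ and is non-degenerate on $E^{1,0}$. Its restriction to $TM$ is $\Psi=\Phi_2+i\Phi_3$. The projection $TM\otimes\mathbb C\to E^{1,0}$ is onto, with kernel
\[
T^{0,1}=\{X+i\phi_1X\mid X\in\ker\eta_1\}.
\]
Hence $\ker\Psi=T^{0,1}$. The first part of the next lemma uses the argument of \cite{hitchin}.

\begin{lemma}\label{killing}
{\bf (i)} If the three forms $\Phi_\alpha$ are closed and $\xi_1$ is Killing, then the first structure is normal.

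\noindent{\bf (ii)} If the first structure is quasi-Sasakian, $\eta_1\wedge(d\eta_1)^3\neq0$ on a dense set, and one of $\Phi_2,\Phi_3$ is closed, then so is the other.
\end{lemma}
\begin{proof}
(i) The kernel $T^{0,1}$ of the closed form $\Psi$ is involutive. From $\cL_1\Phi_1=0$ and $\cL_1g=0$ we get $\cL_1\phi_1=0$, so $\xi_1$ preserves $T^{0,1}$. Thus the $(0,1)$-distribution $T^{0,1}\oplus\mathbb C(\xi_1+i\nu)$ of $J_1$ is involutive.

(ii) By normality $\ker\Psi$ is involutive, so $d\Psi$ is of type $(3,0)+(2,1)$ on $\ker\eta_1$. It is also real or purely imaginary, hence it vanishes there. Writing $d\Psi=\eta_1\wedge\sigma$, we get $d\eta_1\wedge\sigma=0$ on $\ker\eta_1$. Exterior multiplication by a $2$-form of rank at least $6$ is injective on $2$-forms, so $d\Psi=0$.
\end{proof}

In the rest of this section \emph{the first structure is normal and the three forms $\Phi_\alpha$ are closed}. We show that $M$ behaves like a hypersurface of a hyper-K\"ahler manifold, although no ambient space is assumed. Let $\Pi_1$ and $\Pi$ be the orthogonal projections of $E$ onto $\langle\nu,\xi_1\rangle$ and $\mathbb R\nu\oplus\cV$, respectively.

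\begin{lemma}\label{shape}
The tensor $A$ given by Lemma \ref{kan} for the first structure can be chosen so that the metric connection
\[
D_XY=\nabla_XY-g(AX,Y)\nu,\qquad D_X\nu=AX
\]
on $E$ preserves $J_1,J_2,J_3$. In particular, \eqref{kaneq} holds for the three structures with the same $A$.
\end{lemma}
\begin{proof}
Equation \eqref{kaneq} says that $DJ_1=0$. Then $D_XJ_2$ is skew and anticommutes with $J_1$ and $J_2$. So $D_XJ_2=J_3S_X$ with $S_X$ quaternionic, and $D_X\Omega=-i\Omega(\cdot,S_X\cdot)$. Since $D_XY-D_YX=[X,Y]$, the equation $d\Psi=0$ says that the cyclic sum of $\Omega(Y,S_XZ)$ vanishes on $TM$.

Take $X\in T^{0,1}$. Two terms of the sum vanish by type, so $S_X=0$ on $E^{1,0}$. As $S_X$ commutes with $J_2$, it vanishes altogether. Thus $S_X=\eta_1(X)S$.

Taking $X=\xi_1$, we get $\Omega(Y,SZ)=0$ for $Y,Z\in\ker\eta_1$. So $J_2S\cH$ is contained in $\langle\nu,\xi_1\rangle$. Being invariant under all the $J_\alpha$, it is zero. Hence $S=f\Pi$ for a function $f$. Adding $f\eta_1\otimes\xi_1$ to $A$ changes $D_X$ by $-f\eta_1(X)J_1\Pi_1$. This changes $D_XJ_2$ by $-f\eta_1(X)J_3\Pi$, and so makes it zero.
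\end{proof}

We have $A\xi_1=a\xi_1$ for a function $a$. Extend $A$ to $E$ by $A\nu=a\nu$, so that it commutes with $J_1$. Write
\[
A=P+Q,
\]
where $P$ is the quaternionic part of $A$. Then $Q$ commutes with $J_1$ and anticommutes with $J_2$ and $J_3$. From $\nabla\xi_\alpha=-\phi_\alpha A$ we obtain, on $TM$,
\begin{equation}\label{detaA}
d\eta_1=2g(\cdot,J_1A\,\cdot),\qquad d\eta_2=2g(\cdot,J_2P\,\cdot),\qquad d\eta_3=2g(\cdot,J_3P\,\cdot).
\end{equation}

\begin{lemma}\label{curv}
The curvature $R$ of $D$ extends to an algebraic curvature tensor on $E$ with values in $\mathfrak{sp}(E)$. The extension is Ricci-flat, and the symmetric operator $\cJ=R(\cdot,\xi_1)\xi_1$ has zero quaternionic part.
\end{lemma}
\begin{proof}
The first Bianchi identity holds for vectors of $TM$, so $R$ has the pair symmetry on $TM$. The orthogonal projection $\pi\colon\Lambda^2TM\to\mathfrak{sp}(E)$ is onto. Indeed, an element of $\mathfrak{sp}(E)$ orthogonal to $\Lambda^2TM$ has rank at most $2$ and is therefore zero.

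The pair symmetry reads $\langle Ru,\pi v\rangle=\langle\pi u,Rv\rangle$. Hence $R=\tilde R\circ\pi$ for a symmetric endomorphism $\tilde R$ of $\mathfrak{sp}(E)$, and this defines the extension. Its Bianchi $4$-form vanishes whenever three arguments lie in the hyperplane $TM$, so it is zero. As for any hyper-K\"ahler curvature tensor, the Ricci contraction vanishes.

Put $k(Y,X)=R(Y,X,X,Y)$. The Bianchi identity gives
\[
k(Y,X)+k(Y,J_1X)=R(Y,J_1Y,J_1X,X),
\]
and the right-hand side changes sign when $X$ is replaced by $J_2X$. Summing over $u=I,J_1,J_2,J_3$, we get $\sum k(uY,\xi_1)=\sum k(Y,u\xi_1)=0$.
\end{proof}

For identities of the following kind on hypersurfaces of K\"ahler manifolds, see \cite{bs}.

\begin{lemma}\label{der}
Put $B=A^2-aA$. There is a function $s$ such that, for $X\in TM$,
\begin{align}
D_XA&=J_1R(X,\xi_1)+s\,\eta_1(X)\Pi_1,\label{DA}\\
\cJ X&=BX+\bigl(s\,\eta_1(X)-X(a)\bigr)\nu.\label{jac}
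\end{align}
Moreover $DP=\frac s2\,\eta_1\otimes\Pi$, and $A=a\Pi_1$ wherever $s\neq0$.
\end{lemma}
\begin{proof}
The endomorphism $\Theta_X=D_X(J_1A)+R(X,\xi_1)$ is skew and commutes with $J_1$. Since $D_X\xi_1=-J_1AX$, we have
\[
R(X,Y)\xi_1=(D_Y(J_1A))X-(D_X(J_1A))Y .
\]
The Bianchi identity then gives $\Theta_XY=\Theta_YX$ for $X,Y\in TM$. So $g(\Theta_XY,Z)$ is symmetric in $X,Y$ and skew in $Y,Z$, and it vanishes on $TM$.

Thus $\Theta_X(\ker\eta_1)$ is a $J_1$-invariant subspace of $\mathbb R\nu$, that is, zero. For $X\in\ker\eta_1$ we also have $\Theta_X\xi_1=\Theta_{\xi_1}X=0$. Hence $\Theta_X=s\,\eta_1(X)J_1\Pi_1$, which is \eqref{DA}. Differentiating $A\nu=a\nu$ gives \eqref{jac}.

The quaternionic part of \eqref{DA} is the formula for $DP$, and its trace is $d(\tr A)=2s\eta_1$. Where $s\ne0$ this forces $\eta_1\wedge d\eta_1=0$, so that $A=0$ on $\ker\eta_1$ by \eqref{detaA}.
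\end{proof}

\section{The splitting theorem for one normal structure}

We keep the hypotheses and notation of Lemmas \ref{shape}--\ref{der}. When $s=0$, the eigenvalues $\lambda_i$ of $P$ are constant and its eigenbundles $E_i$ are parallel. By the symmetries of $R$, the tensor $R$ is then a direct sum of curvature tensors on the $E_i$. In particular $\cJ$ commutes with $P$.

\begin{lemma}\label{noneigen}
Suppose that $s=0$. On the open set where $\nu$ is not an eigenvector of $P$, one has $da=0$ and $A^2=aA$.
\end{lemma}
\begin{proof}
By \eqref{jac}, there is a section $\zeta$ of $E$ such that
\[
g(\cJ X,Y)=g(BX,Y)+g(\nu,X)g(\zeta,Y)+g(\zeta,X)g(\nu,Y)
\]
on $E$, and $X(a)=-g(\zeta,X)$ for $X\in TM$. Let $\nu_i,\zeta_i$ be the components in $E_i$. At least two of the $\nu_i$ are non-zero.

For $v\in E$ consider the complex linear form $\ell_v=g(v,\cdot)+ig(J_1v,\cdot)$. As $B$ commutes with $J_1$, the $J_1$-anti-invariant part of the quadratic form of $\cJ$ is $\operatorname{Re}(\ell_\nu\ell_\zeta)$. It has no mixed terms, so
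\[
\ell_{\nu_i}\otimes\ell_{\zeta_j}+\ell_{\zeta_i}\otimes\ell_{\nu_j}=0\qquad(i\neq j).
\]
Hence $\ell_{\zeta_i}=z_i\ell_{\nu_i}$, with $z_i+z_j=0$ whenever $i\ne j$ and $\nu_i,\nu_j\neq0$. Since $\cJ J_1\nu_i=0$ and $g(B\nu_i,J_1\nu_i)=0$, we have $g(\zeta_i,J_1\nu_i)=0$. Thus the $z_i$ are real and $\zeta_i=z_i\nu_i$. It follows that $B$ commutes with $P$.

We claim that $\zeta=0$. Otherwise, on some open set, exactly two components $\nu_1,\nu_2$ are non-zero and $\zeta=z(\nu_1-\nu_2)$ with $z\neq0$. There $da\neq0$. The part of $B$ anticommuting with $J_2$ is $PQ+QP-aQ$, and it commutes with $P$. So the off-diagonal blocks of $Q$ satisfy $(\lambda_i+\lambda_j-a)Q_{ij}=0$, and they vanish because $da\ne0$. Therefore
\[
A\nu_i=a\nu_i,\qquad AJ_2\nu_i=(2\lambda_i-a)J_2\nu_i,\qquad AJ_3\nu_i=(2\lambda_i-a)J_3\nu_i .
\]
Evaluating the quaternionic part of $\cJ$ on $\nu_i$ and using Lemma \ref{curv}, we find
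\[
z_i|\nu_i|^2=p_i(a),\qquad p_i(a)=-2a^2+6\lambda_ia-4\lambda_i^2 .
\]
Put $w=|\nu_1|^2$. Then $zw=p_1(a)$, and $z=p_1(a)-p_2(a)$ is an affine function of $a$ with slope $z'=6(\lambda_1-\lambda_2)\neq0$. On the other hand,
\[
X(w)=2a\,g(X,\nu_1),\qquad X(a)=-2z\,g(X,\nu_1),
\]
so $z\,dw=-a\,da$. Differentiating $zw=p_1(a)$ now gives $z'p_1=z(p_1'+a)$ for all $a$ in an interval. The coefficients of $a^2$ on the two sides are $-2z'$ and $-3z'$. This contradiction proves the claim.

Hence $da=0$ and $\cJ=B$. By Lemma \ref{curv}, $B=PQ+QP-aQ$, and $B$ anticommutes with $J_2$. By \eqref{DA}, $D_XQ$ commutes with $P$ and $(D_XQ)\nu=-BX$. So $D_XB=(2P-a)D_XQ$, and differentiating $B\nu=0$ gives $BA=(2P-a)B$. This means that
\[
B(Q-P+a)=0 .
\]
Conjugating by $J_2$, we also get $B(-Q-P+a)=0$. Thus $BQ=0$, and $B^2=PBQ+BQP-aBQ=0$. Since $B$ is symmetric, $B=0$.
\end{proof}

\begin{theorem}\label{types}
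Suppose that the first structure is normal and the three fundamental forms are closed. Then $M$ is of one of the following types.
\begin{description}
\item[(I)] $A$ vanishes on $\cH$.
\item[(II)] $P$ is parallel, $\rk P\ge8$, and $A^2=aA$ with $a$ a non-zero constant.
\item[(III)] $P$ is parallel and has a single non-zero eigenvalue $\lambda$, with eigenbundle $\mathbb R\nu\oplus\cV\oplus\cH'$, where $0\neq\cH'\subset\cH$. Moreover $A=0$ on $\ker P$, and there is a constant $\kappa>0$, $\kappa\neq|\lambda|$, such that $Q\nu=(\kappa^2/\lambda)\nu$ and $Q^2=\kappa^2I$ on $\cH'$.
\end{description}
\end{theorem}
\begin{proof}
Assume first that $s=0$. Suppose that $\nu$ lies in an eigenbundle $E_\lambda$ of $P$ over a connected open set. There $AX=D_X\nu\in E_\lambda$, so $A$ and $P$ vanish on $E_\lambda^\perp$. In particular $P$ has at most one non-zero eigenvalue.

Put $\cH'=\cH\cap E_\lambda$ and $q=a-\lambda$. Then $Q=qI$ on $\langle\nu,\xi_1\rangle$ and $Q=-qI$ on $\langle\xi_2,\xi_3\rangle$, so $Q$ preserves $\cH'$. On $\cH'$ we have
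\[
B=(Q^2-\lambda q)+(\lambda-q)Q ,
\]
and the first summand is the quaternionic part. By \eqref{jac} and Lemma \ref{curv}, $Q^2=\lambda q$ on $\cH'$. If $\cH'=0$ or $\lambda=0$, we have type (I).

Otherwise, let $Y\in\cH$. In the identity $\sum_ug(\cJ uY,u\nu)=0$ the terms with $u=J_\alpha$ vanish, since $B$ preserves $\cH$. Hence $Y(a)=0$ by \eqref{jac}. By \eqref{detaA} the forms $d\eta_\alpha|_{\cH}$ are linearly independent, so horizontal vector fields and their brackets span $TM$. Thus $a$ is constant. Write $\lambda q=\kappa^2$ with $\kappa\geq0$. If $\kappa=0$ or $\kappa=|\lambda|$, then $A^2=aA$ and we have type (II). The other values give type (III). This settles the case in which $\nu$ is everywhere an eigenvector of $P$.

If $\nu$ is not an eigenvector at some point, then $A^2=aA$ there by Lemma \ref{noneigen}. The quaternionic part of this equation is
\begin{equation}\label{PQ}
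P^2+Q^2=aP .
\end{equation}
As $P\neq0$, it shows that $a\neq0$. It also shows that $Q$ and $A$ vanish on $\ker P$, so $\nu=A\nu/a$ is orthogonal to $\ker P$. Therefore $P$ has at least two non-zero eigenvalues. By the first paragraph, $\nu$ cannot be an eigenvector on any open set. So Lemma \ref{noneigen} applies on a dense set, and $M$ is of type (II).

Finally, suppose that $U=\{s\neq0\}$ is not empty. By Lemma \ref{der}, on $\overline U$ we have $A|_{\cH}=0$ and $\rk P\le4$. Each component of $M\setminus\overline U$ has a boundary point in $\overline U$, and $P$ has constant eigenvalues on it. So $\rk P\le4$ on that component, which is then of type (I) by what we have proved. Hence $M$ is of type (I).
\end{proof}

\begin{theorem}\label{split}
Suppose that the first structure is normal and the three fundamental forms are closed. Then $M$ is locally a product $M'\times K$, where $K$ is hyper-K\"ahler and $M'$ satisfies the same hypotheses. In type {\rm (I)}, $\dim M'=3$. In types {\rm (II)} and {\rm (III)}, $\dim M'=\rk P-1=4l+3$ with $l\geq1$, and $\eta_2,\eta_3$ are contact forms on $M'$.
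\end{theorem}
\begin{proof}
Let $\mathcal K=\cH$ in type (I), and $\mathcal K=\ker P$ otherwise. In all cases $\mathcal K$ is a $D$-parallel subbundle of $\cH$, invariant under the $\phi_\alpha$, on which $A$ vanishes. For type (II) this follows from \eqref{PQ}. Hence $\mathcal K$ is $\nabla$-parallel. By \eqref{kaneq}, the $\phi_\alpha|_{\mathcal K}$ are parallel, and all the structure tensors are parallel in the directions of $\mathcal K$. The local de Rham theorem gives the product.

In types (II) and (III), $P$ is definite on $\mathcal K^\perp$, by \eqref{PQ} in the former case. By \eqref{detaA}, $d\eta_2$ and $d\eta_3$ are then non-degenerate on the kernels of $\eta_2$ and $\eta_3$ in $TM'$, respectively.
\end{proof}

Each type contains manifolds which are not $3$-quasi-Sasakian.

\begin{example}\label{easy}
\emph{The unit tangent bundle of an oriented surface with Gauss curvature $k$ has a coframe with}
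\[
d\eta_1=-k\,\eta_2\wedge\eta_3,\qquad d\eta_2=-\eta_3\wedge\eta_1,\qquad d\eta_3=-\eta_1\wedge\eta_2 .
\]
\emph{The forms $\Phi_\alpha=-\eta_\beta\wedge\eta_\gamma$ are closed and $\xi_1$ is Killing. By Lemma \ref{killing}, products with hyper-K\"ahler manifolds are examples of type (I). They are $3$-quasi-Sasakian only if $k=1$.}

\emph{For type (II), take a $J_1$-complex subspace $W\subset\mathbb H^{n+1}$ not contained in a quaternionic line. Consider the product of the unit sphere of $W$ and $W^\perp$, or its quotient by a lattice of $W^\perp$. Here $A$ is the projection onto $W$. It commutes with $J_2$ only if $W$ is a quaternionic subspace.}
\end{example}

The following structures are modelled on the sphere bundles in E. Calabi's hyper-K\"ahler metric on $T^*\mathbb CP^{l+1}$ \cite{calabi} and in its hyperbolic analogue. We construct them directly.

\begin{example}\label{calabi}
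\emph{Let $l\geq1$ and $\lambda,\kappa>0$ with $\kappa\neq\lambda$, and let $\varepsilon=\pm1$ be the sign of $\lambda-\kappa$. On the unitary frame bundle of the simply connected complex space form of complex dimension $l+1$ and holomorphic curvature $4\varepsilon$, the canonical forms $\theta^0,\dots,\theta^l$ and the connection forms satisfy}
\begin{align*}
d\theta^0&=-\theta^0_0\wedge\theta^0+\textstyle\sum_j\theta^j\wedge\pi_j,\\
d\theta^0_0&=\textstyle\sum_j\pi_j\wedge\bar\pi_j+\varepsilon\bigl(2\theta^0\wedge\bar\theta^0+\sum_j\theta^j\wedge\bar\theta^j\bigr),
\end{align*}
\emph{where $\pi_j=\theta^0_j$ and $1\le j\le l$. Define positive numbers $x,y,z$ by}
\[
x^2=\frac{\varepsilon}{\lambda^2-\kappa^2},\qquad y^2=\frac{\varepsilon}{2\lambda(\lambda-\kappa)},\qquad z^2=\frac1{2\lambda(\lambda+\kappa)} .
\]
\emph{Then $x=2\lambda yz$ and $x^2=y^2+\varepsilon z^2$. Put $\eta_1=\theta^0_0/(2i\lambda)$, $\eta_2+i\eta_3=x\theta^0$ and}
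\begin{align*}
g&=\textstyle\sum_\alpha\eta_\alpha^2+y^2\sum_j|\theta^j|^2+z^2\sum_j|\pi_j|^2,\\
\Phi_1&=\textstyle-\frac i2\bigl(x^2\theta^0\wedge\bar\theta^0+y^2\sum_j\theta^j\wedge\bar\theta^j+z^2\sum_j\pi_j\wedge\bar\pi_j\bigr),\\
\Phi_2+i\Phi_3&=\textstyle-ix\,\eta_1\wedge\theta^0+yz\sum_j\theta^j\wedge\pi_j .
\end{align*}
\emph{These tensors are $U(l)$-invariant. They define an almost $3$-contact metric structure on the unit sphere bundle, which we denote by $\Sigma_l(\lambda,\kappa)$. We have}
\[
d(\eta_2+i\eta_3)=2\lambda(\Phi_2+i\Phi_3),\qquad
\Phi_1=-\tfrac i2\Bigl(z^2d\theta^0_0+(y^2-\varepsilon z^2)\sum_{b=0}^l\theta^b\wedge\bar\theta^b\Bigr),
\]
\emph{so the three forms are closed. The field $\xi_1$ generates the circle action on the sphere bundle and is Killing. By Lemma \ref{killing} the first structure is normal. By \eqref{detaA}, $P=\lambda I$ and $A$ has eigenvalues $\lambda\pm\kappa$ on $\cH$. Thus $\Sigma_l(\lambda,\kappa)$ is of type (III). It is compact if $\kappa<\lambda$, and for $\kappa>\lambda$ the structure descends to the sphere bundles of compact ball quotients. Changing the signs of all the $\xi_\alpha$ and $\eta_\alpha$ changes the sign of $A$, and defines $\Sigma_l(-\lambda,\kappa)$.}
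\end{example}

\begin{corollary}\label{optimal}
In dimension $4n+3\geq7$, a subset of the six defining conditions implies that the manifold is $3$-quasi-Sasakian if and only if it contains two normality conditions and two closedness conditions. This remains true for compact manifolds.
\end{corollary}
\begin{proof}
Sufficiency follows from \cite{yik} and Theorem \ref{hn}. Any other subset holds, after a cyclic relabelling, on a compact manifold of Example \ref{twist} or of Example \ref{calabi}. The first has $d\Phi_2\neq0$. The second is not hyper-normal, because $\xi_2$ is Killing only if $A$ commutes with $\phi_2$.
\end{proof}

By Lemma \ref{killing}, three closed forms and two Killing Reeb fields also suffice. If one structure is Sasakian, much less is needed.

\begin{corollary}
Let $n\geq1$ and let the first structure be Sasakian. If another structure is normal, or has closed fundamental form, then $M$ is $3$-Sasakian.
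\end{corollary}
\begin{proof}
In the first case \eqref{deta} gives $T=I$ and $G=0$. In the second case all the forms are closed by Lemma \ref{killing}, and $A=I$ on $\ker\eta_1$. This excludes types (I) and (III), and in type (II) it gives $a=1$ and $A=I$.
\end{proof}

\section{Compact manifolds with one normal structure}

We need the following pointwise form of Sekigawa's formula \cite[Section 2.2]{adm}. Let $(\bar g,\mathcal I)$ be an almost K\"ahler structure with $\mathcal I$-invariant Ricci tensor. Put $\omega=\bar g(\mathcal I\cdot,\cdot)$, $\rho=\Ric(\mathcal I\cdot,\cdot)$ and $\psi(X,Y)=\langle\nabla_{\mathcal IX}\omega,\nabla_Y\omega\rangle$. Then there is a $1$-form $\tau$, given by a universal local expression in $(\bar g,\mathcal I)$, such that
\begin{equation}\label{sek}
\delta\tau\le4\langle\rho,\psi\rangle-4\langle\rho,\nabla^*\nabla\omega\rangle-|\psi|^2 .
\end{equation}
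The next lemma is a foliated version of the theorems of \cite{sekigawa} and \cite{adm}, and its proof is theirs.

\begin{lemma}\label{fol}
Let $M$ be compact, with a foliation of codimension $p$ having a transversal almost K\"ahler structure $(\bar g,\mathcal I)$. Let $\chi$ be a form which restricts to a volume form on the leaves and satisfies $d\chi\wedge\sigma=0$ for all basic $(p-1)$-forms $\sigma$. Assume that, for a constant $r>0$, one of the following holds:
\begin{description}
\item[(a)] the transversal Ricci tensor is $r\bar g$;
\item[(b)] $\bar g$ is transversally K\"ahler for a complex structure $J$, its Ricci tensor has no eigenvalues other than $r$ and $0$, and $\mathcal I=J$ on the first eigenbundle and $\mathcal I=-J$ on the second.
\end{description}
Then $\mathcal I$ is transversally parallel.
\end{lemma}
\begin{proof}
In both cases $4\langle\rho,\psi\rangle\le2r|\nabla\omega|^2$. In case (a), $\langle\rho,\nabla^*\nabla\omega\rangle=r|\nabla\omega|^2$. In case (b), $\rho=\frac r2(\omega+\omega_J)$, where $\omega_J$ is parallel and $\langle\omega,\omega_J\rangle$ is constant. So $\langle\rho,\nabla^*\nabla\omega\rangle=\frac r2|\nabla\omega|^2$.

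Hence \eqref{sek} gives $\delta\tau\le-|\psi|^2$. The form $\tau$ is basic and globally defined. With $*$ the transversal Hodge operator, Stokes' theorem gives $\int_Md(*\tau)\wedge\chi=0$. Thus $\psi=0$, and so $\nabla\omega=0$.
\end{proof}

Suppose now that $M$ is of type (III), and put $q=\kappa^2/\lambda$. Let $D'$ be the connection induced by $D$ on $\cH'$. It preserves $g$ and the $\phi_\alpha$.

\begin{lemma}\label{parallel}
If $M$ is compact and of type {\rm (III)}, then $D'Q=0$.
\end{lemma}
\begin{proof}
For $Y,Z\in\cH'$ and $\beta=2,3$, the Bianchi identity gives
\[
R(\xi_1,J_\beta\xi_1,Y,Z)=g(Y,(\cJ J_\beta+J_\beta\cJ)Z).
\]
This vanishes, since $\cJ=(\lambda-q)Q$ on $\cH'$. By \eqref{DA}, $D'_{\xi_\alpha}Q=0$ for all $\alpha$. On sections of $\cH'$ we have
\begin{equation}\label{LD}
\cL_\alpha=D'_{\xi_\alpha}+\phi_\alpha A .
\end{equation}
The orthogonal almost complex structure $\mathcal I=\phi_1Q/\kappa$ of $\cH'$ commutes with $Q$ and with the $\phi_\alpha$. So $\cL_\alpha\mathcal I=0$. By Theorem \ref{split}, $\mathcal I$ is projectable along the foliation $\cV\oplus\ker P$, and it has a basic Nijenhuis tensor $N$.

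On $\cH'$ we have $d\eta_1-2\lambda\Phi_1=2\kappa\,g(\cdot,\mathcal I\cdot)$. Therefore the cyclic sum of $g((D'_X\mathcal I)Y,Z)$ vanishes on $\cH'$. As for almost K\"ahler manifolds \cite[Chapter IX, Section 4]{kn}, it follows algebraically that $N=0$ implies $D'_X\mathcal I=0$ for $X\in\cH'$. The same holds for $X\in\ker P$ by the product decomposition. So it suffices to prove that $N=0$.

Let $\kappa>|\lambda|$. We use an argument familiar from the theory of Anosov flows (cf. \cite{kanai}). On $\cH'$ we have $(\phi_2A)^2=\mu^2I$, with $\mu=\sqrt{\kappa^2-\lambda^2}$. The two eigenbundles of $\phi_2A$ are parallel along $\xi_2$. Since $N$ has three indices and $\cL_2N=0$, equation \eqref{LD} shows that each component $N_0$ of $N$ with respect to this splitting satisfies $D'_{\xi_2}N_0=k\mu N_0$ with $k$ odd. Then $\xi_2|N_0|^2=2k\mu|N_0|^2$. Evaluating at a maximum of $|N_0|^2$, we get $N_0=0$.

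Let $\kappa<|\lambda|$, and put $\mu=\sqrt{\lambda^2-\kappa^2}$. The metric $\bar g=\lambda g(A\,\cdot,\cdot)$ on $\cH'$ is positive definite. It is basic by \eqref{LD}, since $A\phi_\alpha A$ is skew. On a local factor $M'$ put
\[
\bar\eta_1=\lambda\eta_1,\qquad \bar\eta_\beta=\mu\eta_\beta,\qquad \bar\phi_1=\phi_1,\qquad \bar\phi_\beta=\mu A^{-1}\phi_\beta\qquad(\beta=2,3),
\]
where the last two formulas refer to $\cH'$. Together with the metric $\bar g+\sum\bar\eta_\alpha^2$, these define an almost $3$-contact metric structure. By \eqref{detaA}, the vertical parts of $d\eta_1,d\eta_2,d\eta_3$ are
\[
-2(\lambda-q)\,\eta_2\wedge\eta_3,\qquad -2\lambda\,\eta_3\wedge\eta_1,\qquad -2\lambda\,\eta_1\wedge\eta_2 .
\]
Using $\lambda(\lambda-q)=\mu^2$ for these, and \eqref{detaA} for the horizontal parts, we find $d\bar\eta_\alpha=2\bar\Phi_\alpha$. By Kashiwada's theorem \cite{kashiwada} such a structure is $3$-Sasakian. So its transversal metric $\bar g$ is Einstein with positive scalar curvature \cite[Chapter 13]{bg}.

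The structure $\mathcal I$ is $\bar g$-orthogonal, and on $M'$ the form
\[
\bar g(\cdot,\mathcal I\cdot)=\frac{\lambda^2}{2\kappa}\bigl(d\eta_1-2(\lambda-q)\Phi_1\bigr)
\]
is closed. We apply Lemma \ref{fol}(a) to the foliation $\cV\oplus\ker P$, with
\[
\chi=\eta_1\wedge\eta_2\wedge\eta_3\wedge(\Phi_1|_{\ker P})^{2m},\qquad 4m=\dim\ker P .
\]
Every term of $d\chi$ contains a $2$-form on $\cH'$, so $\chi$ has the required property. Hence $N=0$.
\end{proof}

\begin{theorem}\label{compact}
Let $M$ be a compact almost $3$-contact metric manifold whose first structure is normal and whose fundamental forms are closed. According to its type, $M$ is locally isomorphic to:
\begin{description}
\item[(I)] the product of a $3$-dimensional manifold satisfying the same conditions and a hyper-K\"ahler manifold;
\item[(II)] the hypersurface $S\times F$ of a hyper-K\"ahler manifold which, with respect to $J_1$, is the product of the K\"ahler cone over an $a$-Sasakian manifold $S$ and a K\"ahler manifold $F$;
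\item[(III)] the product of $\Sigma_l(\lambda,\kappa)$ and a hyper-K\"ahler manifold.
\end{description}
Conversely, in all these models the first structure is normal and the three forms are closed.
\end{theorem}
\begin{proof}
The converse follows from the constructions, and type (I) is covered by Theorem \ref{split}.

In type (II) we have $\cJ X=0$ for $X\in TM$, by \eqref{jac}. The Gauss equation for $D$ and Lemma \ref{curv} give, on $\ker\eta_1$,
\[
\Ric=(\tr A-a)A-A^2 ,
\]
where the trace is taken on $E$. The transversal Ricci tensor of the flow of $\xi_1$ is therefore $\Ric+2A^2=(\tr A)A$. Its eigenvalues are $a^2\rk A>0$ on $\operatorname{im}A\cap\ker\eta_1$ and $0$ on $\ker A$.

Define $\mathcal I=\phi_1$ on the first of these bundles and $\mathcal I=-\phi_1$ on the second. Then $g(\cdot,\mathcal I\cdot)=d\eta_1/a-\Phi_1$ is closed and basic. By Lemma \ref{fol}(b) with $\chi=\eta_1$, we get $g((D_XA)Y,Z)=0$ for $X,Y,Z\in\ker\eta_1$. By \eqref{DA}, we also have $D_{\xi_1}A=0$ and $(D_XA)\nu=-\cJ X=0$. Since $D_XA$ is symmetric and commutes with $J_1$, it follows that $DA=0$.

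So $\ker A$ is $\nabla$-parallel. By \eqref{kaneq}, the first structure is locally the product of an $a$-Sasakian manifold $S$ and a K\"ahler manifold $F$. Embed $S$ at radius $1/|a|$ in its cone $C(S)$, with metric $dr^2+a^2r^2g_S$. The Levi-Civita connection of $C(S)\times F$ restricts to $D$ on $S\times F$, and its curvature vanishes on the radial direction. Hence radial parallel transport extends the $J_\alpha$ to parallel tensors, and $C(S)\times F$ is hyper-K\"ahler.

In type (III) we must identify the factor $M'$, of dimension $4l+3$. Let $\nabla'$ be the connection on $TM'$ which equals $D'$ on $\cH'$ and makes the $\xi_\alpha$ parallel. By Lemma \ref{parallel} it preserves $g$, $\phi_\alpha$, $\xi_\alpha$ and $Q|_{\cH'}$. The vertical part of its torsion is $\sum d\eta_\alpha\otimes\xi_\alpha$. By \eqref{LD}, the only non-zero horizontal components are $(\xi_\alpha,Y)\mapsto-\phi_\alpha AY$ for $Y\in\cH'$. Thus the torsion is parallel and is determined by these tensors and by $\lambda,\kappa$.

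The same is true on $\Sigma_l(\lambda,\kappa)$. Indeed, its isotropy group $U(l)$ contains an element acting as $-I$ on $\cH$, which forces $D'_XQ=0$ for horizontal $X$. The vertical derivatives vanish by the first paragraph of the proof of Lemma \ref{parallel}, where compactness was not used.

Take any two points of $M'$ or $\Sigma_l(\lambda,\kappa)$, and a linear isometry between their tangent spaces preserving $\phi_\alpha$, $\xi_\alpha$ and $Q|_{\cH'}$. Such an isometry exists, because $\cH'=\cH_+\oplus\phi_2\cH_+$, where $\cH_\pm$ are the $\phi_1$-invariant eigenspaces of $Q$. It preserves the torsion. By the Bianchi identity for parallel torsion, the difference $R_0$ of the two curvatures is an algebraic curvature tensor.

The values of $R_0$ vanish on $\cV$, preserve $\cH_\pm$ and commute with $\phi_2$. Hence $R_0$ is a direct sum of curvature tensors on $\cH_+$ and $\cH_-$. For $X,Y\in\cH_\pm$, the operator $R_0(X,Y)$ vanishes on $\cH_\mp$, and so also on $\phi_2\cH_\mp=\cH_\pm$. Thus $R_0=0$.

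We conclude that both connections have parallel torsion and curvature, and that these correspond under the chosen isometry. By \cite[Chapter VI, Theorem 7.4]{kn}, the isometry is the differential of a local affine isomorphism from $M'$ to $\Sigma_l(\lambda,\kappa)$. This map preserves the structure tensors, because they are parallel.
\end{proof}

\begin{remark}
\emph{No comparable description exists for an arbitrary choice of three conditions. Hyper-normality does not restrict the compatible metric, and every oriented hypersurface of a hyper-K\"ahler manifold has closed fundamental forms. Two questions are not settled here. One is the local classification of the factors $M'$ of types (II) and (III) without compactness. The other is whether the rank assumption in Lemma \ref{killing}(ii) can be dropped, apart from products with a $3$-dimensional factor.}
\end{remark}

\end{document}
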